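\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{Thx}{Theorem}
\renewcommand{\theThx}{\Alph{Thx}}
\newtheorem{Corx}[Thx]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\sB}{\mathscr B}
\newcommand{\sR}{\mathscr R}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\vep}{\varepsilon}

\title{Sieves with few residue classes and\\ the existence of logarithmic density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

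\begin{abstract}
Given a set $\sR$ of pairs $(a,b)$ of positive integers, let $\cF_\sR$ be what remains of $\N$ after removing the progressions $a,a+b,a+2b,\ldots$ If always $a=b$, then $\cF_\sR$ is a $\sB$-free set and has logarithmic density by the Davenport--Erd\H{o}s theorem. Erd\H{o}s asked whether this persists for $b\le a<2b$. We show that it fails already with at most $(\ln\ln b)^{\psi(b)}$ progressions of each difference $b$, where $\psi$ tends to infinity arbitrarily slowly. It also fails with a single progression of each difference and $b/(\ln\ln b)^{\psi(b)}<a<b$. For $\psi(b)$ of order $\ln\ln\ln b$, sieves of either kind approximate every subset of $\N$ in upper density. The case of a single progression of each difference with $b\le a<2b$ remains open.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Setting}
\paragraph{Sets of multiples}
For $\sB\subseteq\N$, let $\cF_\sB$ consist of the positive integers with no divisor in $\sB$. Besicovitch~\cite{Bes} discovered that $\cF_\sB$ need not have natural density. Keller~\cite{Kel} showed that this can happen even when $\eta=\mathbf 1_{\cF_\sB}$ is a Toeplitz sequence. Dymek, Kasjan and Ku\l aga-Przymus~\cite{DKK} determined all the ways in which the failure can be distributed among $\sB$, its tautification and its minimalization.

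In the positive direction, Davenport and Erd\H{o}s~\cite{DE} proved that for every $\sB$
\begin{equation}\label{DE}
\delta(\cF_\sB)=\overline d(\cF_\sB)=\lim_{n\to\infty}d(\cF_{\sB\cap[1,n]}),
\end{equation}
where $\delta$, $d$ and $\overline d$ are the logarithmic, natural and upper density. The ergodic theory of $\sB$-free sets rests on~\eqref{DE}. In particular, it implies that $\eta$ is quasi-generic for a measure of zero entropy, the Mirsky measure~\cite{DKKL}. We study what is left of~\eqref{DE} when the removed residue classes are not zero.

\paragraph{Sieves}
A \textbf{sieve} is a set $\sR\subseteq\N\times\N$. We put
\[
\cM_\sR=\bigcup_{(a,b)\in\sR}\{a,a+b,a+2b,\ldots\},\qquad \cF_\sR=\N\setminus\cM_\sR .
\]
The \textbf{multiplicity} of a modulus $b$ is the number of $a$ with $(a,b)\in\sR$. We call $\sR$ \textbf{delayed} if $b\le a<2b$ for all $(a,b)\in\sR$. Thus a delayed sieve removes some residue classes modulo each $b$, starting from $b$. The $\sB$-free sets correspond to $a=b$. For the dynamics of sieves with several classes and pairwise coprime moduli, see~\cite{Ara}.

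Some lower bound for $a$ is needed to avoid trivial examples. Indeed, take any $E\subseteq[n_0,\infty)$ and the pairs $(a,\lceil a\ln^2a\rceil)$, $a\in E$. For large $n_0$ the sum of the reciprocals of the moduli is small, so $\cM_\sR$ differs from $E$ by a set of small upper density.

\subsection{Questions and main results}
Erd\H{o}s~\cite{Er61} asked whether $\delta(\cF_\sR)$ exists for every delayed sieve. This is Problem~486 in~\cite{Bloom}, and its special case of multiplicity at most one is Problem~25. A counterexample to the general question was announced in 2026 by Wang~\cite{Wang}.\footnote{This preprint is cited and described from memory. No proof below depends on it.} It removes a positive proportion of the integers of size $X$ using $X^{o(1)}$ moduli of that size, so its multiplicities are as large as $b^{1-o(1)}$. This is very far from the setting of~\eqref{DE}, and it leaves the following problem.

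\begin{question}\label{q1}
How close to a sieve by multiples can a sieve without logarithmic density be?
\end{question}

Let $\psi\colon\N\to\mathbb R$. We consider two types of sieves, with all moduli at least $16$:
\begin{itemize}
\item \textbf{type} $\mathrm I(\psi)$: each modulus $b$ has multiplicity at most $(\ln\ln b)^{\psi(b)}$, and $b<a<2b$ for all $(a,b)\in\sR$;
\item \textbf{type} $\mathrm{II}(\psi)$: each modulus has multiplicity at most one, and $b/(\ln\ln b)^{\psi(b)}<a<b$ for all $(a,b)\in\sR$.
\end{itemize}
Sieves of the first type are delayed. Sieves of the second type remove one whole residue class for each modulus.

\begin{Thx}\label{A}
Let $\psi(b)\to\infty$ and $\vep>0$. There exists a sieve $\sR$ of type $\mathrm I(\psi)$ such that $\cF_\sR$ has lower logarithmic density $0$ and upper logarithmic density at least $1-\vep$.
\end{Thx}

\begin{Thx}\label{B}
Let $\psi(b)\to\infty$ and $\vep>0$. There exists a sieve $\sR$ of type $\mathrm{II}(\psi)$ such that $\cF_\sR$ has lower logarithmic density $0$ and upper logarithmic density at least $1-\vep$.
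\end{Thx}

So the one-class problem has a negative answer once either of its two hypotheses is relaxed by the factor $(\ln\ln b)^{\psi(b)}$. We do not settle that problem itself; see Section~\ref{rest}. Table~\ref{tab} compares the results.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
multiplicity at most & first terms & logarithmic density\\ \hline
$1$ & $a=b$ & exists~\cite{DE}\\
$b^{1-o(1)}$ & delayed & may fail~\cite{Wang}\\
$(\ln\ln b)^{\psi(b)}$ & delayed & may fail (Theorem~\ref{A})\\
$1$ & $b/(\ln\ln b)^{\psi(b)}<a<b$ & may fail (Theorem~\ref{B})\\
$1$ & delayed & open
\end{tabular}
\caption{Logarithmic density of sifted sets.}\label{tab}
\end{table}

For dynamics, the existence of a density matters less than the approximation by periodic sets in~\eqref{DE}, and for this a subsequence is enough.

\begin{question}\label{q2}
If the multiplicities are small, is $\cF_\sR$ approximated by the sets $\cF_{\sR_0}$, with $\sR_0\subseteq\sR$ finite, along some sequence of initial intervals?
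\end{question}

The answer is negative. In fact, up to a small error, any set at all is a sifted set.

\begin{Thx}\label{C}
Let $\psi(b)=1400\ln\ln\ln b$. For every $A\subseteq\N$ and $\vep>0$ there exists a sieve $\sR$ of type $\mathrm I(\psi)$ such that
\[
d(\cF_\sR\setminus A)=0\qquad\text{and}\qquad \overline d(A\setminus\cF_\sR)\le\vep,
\]
while $d(\cF_{\sR_0})\ge1-\vep$ for every finite $\sR_0\subseteq\sR$. The same holds for type $\mathrm{II}(\psi)$.
\end{Thx}

For $A=\emptyset$ we get a sieve that removes almost all integers, although each of its finite parts removes a set of density at most $\vep$. Another choice of $A$ rules out any analogue of quasi-genericity for the Mirsky measure.

\begin{Corx}\label{D}
Let $\psi$ be as in Theorem~\ref{C} and let $\vep>0$. There exist sieves of both types such that every shift-invariant measure for which $\mathbf 1_{\cF_\sR}$ is quasi-generic has entropy at least $\ln2-\vep$.
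\end{Corx}

\subsection{Exchanging prime factors}
We assign to almost every $x\in(N,N^2]$ a modulus $b(x)$ of about the same size. Then $\sum 1/b(x)$ is of order $\ln N$. The union of the classes $x+b(x)\Z$ is nevertheless small if one set of small density contains all but a proportion $o(1/\ln N)$ of each class. The general plan is taken from~\cite{Wang}: read the modulus off the residues of $x$, absorb the classes in a small periodic set, and repeat on distant blocks, as Besicovitch did. Our task is to make the values $b(x)$ almost distinct, which forces them to resemble typical integers.

Put $\ell=\ln\ln N$. Suppose that $v$ has slightly more small prime factors than usual, and let $m$ be their product. Most multiples of $m$ have still more prime factors, and such integers are rarer. This observation goes back to Erd\H{o}s~\cite{Er35}. However, a proportion of at least about $e^{-\ell}=1/\ln N$ of the multiples is not absorbed, which is too much.

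We gain a further factor by adding to $m$ the prime factors of $v+1$ that lie in a set $Q$ with $\sum_{p\in Q}1/p$ somewhat larger than $\sqrt\ell$. For fixed $Q$, the moduli would have twice the normal number of prime factors in $Q$, and there would be too few of them. The main new step is to let $Q$ depend on $v$. We choose it to contain \emph{no} prime factor of $v$, from a family that is only just large enough to allow such a choice. The factors of $v+1$ then take the place of the missing factors of $v$, and $m$ looks typical on $Q$.

\subsection{Organization of the paper}
Section~\ref{prelim} fixes the parameters and gives an equidistribution lemma. The absorbing set is built in Section~\ref{absorb}. In Section~\ref{block} we use it to sieve out a prescribed subset of $(N,N^2]$. Section~\ref{main} contains the proofs of Theorems~\ref{A}--\ref{C} and Corollary~\ref{D}. Section~\ref{rest} concerns the case left open.

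\section{Preliminaries}\label{prelim}
\subsection{Densities and parameters}
\paragraph{Densities}
The lower and upper logarithmic densities of $A\subseteq\N$ are the lower and upper limits of $(\ln Y)^{-1}\sum_{n\in A,\,n\le Y}1/n$. Partial summation gives
\begin{equation}\label{partial}
|A\cap[1,y]|\le\gamma y\ \text{ for all }y\ge1\quad\Longrightarrow\quad\sum_{n\in A,\,n\le Y}\frac1n\le\gamma(1+\ln Y).
\end{equation}
We regard the density of a periodic subset of $\Z$ as a probability. By the Chinese remainder theorem, the residues modulo distinct primes are then independent. For a real interval $I$, its length is denoted by $|I|$.

\paragraph{Parameters}
Until the end of Section~\ref{block}, $N$ is a sufficiently large power of $2$ and
\[
\ell=\ln\ln N,\qquad 1\le K\le2\ln\ell,\qquad L=\ell^K,\qquad z=N^{1/L^{60}}.
\]
All implied constants are absolute. The lower bound for $N$ and all terms $o(\cdot)$ are uniform in $K$. Note that $\max(\ell,e^K)\le L\le e^{2\ln^2\ell}$, so any fixed power of $L$ is $e^{o(\sqrt\ell)}$.

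Let $\cP$ be the set of primes in $(\ell,z]$, let $P$ be their product, and put
\[
S(n)=\{p\in\cP:p\mid n\},\qquad H=\sum_{p\in\cP}\frac1p .
\]
By Mertens' estimates,
\begin{equation}\label{H}
H\le\ell,\qquad H=\ell-O(\ln^2\ell),\qquad \varphi(P)/P\asymp e^{-H}.
\end{equation}

\subsection{Simple sets}
Suppose that for every $p\in\cP$ we are given $\Omega_p\subseteq\Z/p\Z$ with $|\Omega_p|\le D$. The \emph{pattern} of $n\in\Z$ is
\[
\tau(n)=\{(p,n\bmod p): p\in\cP,\ n\bmod p\in\Omega_p\}.
\]
We call $B\subseteq\Z$ \textbf{$D$-simple} if, for some such $(\Omega_p)$, membership of $n$ in $B$ depends only on $\tau(n)$. Any Boolean combination of a $D_1$-simple set and a $D_2$-simple set is $(D_1+D_2)$-simple. The preimage of a $D$-simple set under $t\mapsto a+bt$, where $a,b\in\Z$, is $D$-simple.

The next lemma is a standard consequence of Brun's pure sieve, in the spirit of the Kubilius model~\cite{Kub}. We prove it because we need uniformity in $D$.

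\begin{lemma}\label{brun}
Let $B$ be $D$-simple, where $1\le D\le L^{53}$, and let $I$ be an interval with $|I|\ge N^{1/2}$. Then
\[
|B\cap I|=\big(d(B)+O(e^{-30\ell})\big)|I|.
\]
\end{lemma}
\begin{proof}
Consider all sets $\tau$ of pairs $(p,a)$ with $a\in\Omega_p$ and with distinct primes $p\in\cP$. Write $\mathbf 1_B(n)=\beta(\tau(n))$, where $\beta$ takes values in $\{0,1\}$. By M\"obius inversion, $\beta(\tau)=\sum_{\tau'\subseteq\tau}\gamma(\tau')$ with $|\gamma(\tau')|\le2^{|\tau'|}$. Put $r=\lceil30D\ell\rceil\le L^{55}$ and
\[
g(n)=\sum_{\tau'\subseteq\tau(n),\ |\tau'|<r}\gamma(\tau'),\qquad G(n)=3^r\binom{|\tau(n)|}{r}.
\]
We have $|\mathbf 1_B-g|\le G$. Indeed, if $w=|\tau(n)|<r$, then $g(n)=\mathbf 1_B(n)$. If $w\ge r$, then $\binom wi\le\binom wr\binom ri$ for $i\le r$, whence $1+\sum_{i<r}2^i\binom wi\le3^r\binom wr$.

The mean value of $G$ is at most
\[
3^r(DH)^r/r!\le(3eD\ell/r)^r\le e^{-30\ell}.
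\]
Each of $g$ and $G$ is a linear combination of at most $(2Dz)^r$ indicator functions of residue classes, with coefficients bounded by $3^r$. Hence its sum over $I$ differs from $|I|$ times its mean value by at most $(6Dz)^r\le N^{1/4}$. As $N^{-1/4}\le e^{-30\ell}$, the lemma follows.
\end{proof}

\section{The absorbing set}\label{absorb}
Put $\theta=e^{-\ell-\sqrt\ell}$. The following proposition is the core of the paper. Part~\eqref{ii} says that the moduli $m(v)$ are well spread. Part~\eqref{iii} says that the small set $W$ absorbs the class of $v$ modulo $m(v)$.

\begin{proposition}\label{core}
There exist $2$-simple sets $V,W\subseteq\Z$ and, for each $v\in V$, a divisor $m(v)\le N^{1/4}$ of $P$, with the following properties.
\begin{enumerate}[(i)]
\item\label{i} $d(V)\ge L^{-51}$ and $d(W)\le5e^{-4K}d(V)$.
\item\label{ii} For every $m\in\N$ and every interval $I$ with $|I|\ge N/3$,
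\[
|\{v\in V\cap I:m(v)=m\}|\ll L^{400}e^{-H}|I|/m.
\]
\item\label{iii} For every $v\in V$ and every integer $1\le t\le N^3$,
\begin{gather}
d\big(\{c\in\Z: v+m(v)c\notin W\}\big)\le\theta,\label{abs1}\\
d\big(\{c\in\Z:\gcd(c,P)=1,\ v+t\,m(v)c\notin W\}\big)\le\theta\,\varphi(P)/P.\label{abs2}
\end{gather}
\end{enumerate}
\end{proposition}

\begin{proof}
Let
\[
\xi=10\sqrt{\frac{K\ln\ell}{\ell}},\qquad \Delta=\xi H,\qquad k=\lceil H+\Delta\rceil,\qquad j=\Big\lfloor\frac{\Delta}{10\ln\ell}\Big\rfloor .
\]
Then $\xi=o(1)$, $\sqrt\ell=o(\Delta)$, $e^{\xi^2\ell}=L^{100}$ and $\xi j=(10+o(1))K$.

\smallskip\noindent\emph{The number of prime factors.}
Let $\pi_r=d(\{n:|S(n)|=r\})$ and $\Pi=\sum_{r\ge k}\pi_r$. We have $\pi_r=\frac{\varphi(P)}P\sum_{|S|=r}\prod_{p\in S}\frac1{p-1}$, where $S$ runs over subsets of $\cP$. Therefore
\[
(r+1)\pi_{r+1}=\frac{\varphi(P)}P\sum_{|S|=r}\ \prod_{p\in S}\frac1{p-1}\sum_{p\in\cP\setminus S}\frac1{p-1}.
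\]
All primes in $\cP$ exceed $\ell$. So the last sum is at most $H+1$, and it is at least $H-4$ if $r\le2\ell$. The upper bound gives $\pi_{r+1}\le(1-\xi/2)\pi_r$ for $r\ge k$, and thus
\begin{equation}\label{tail}
\sum_{r\ge k+j}\pi_r\le e^{-\xi j/2}\,\Pi\le e^{-4K}\Pi.
\end{equation}
The lower bound, Stirling's formula and the inequality $(1+u)\ln(1+u)-u\le u^2/2$ for $u\ge0$ give
\begin{equation}\label{mass}
\Pi\ge\pi_k\gg e^{-H}\frac{H^k}{k!}\gg\ell^{-1/2}e^{-\xi^2H/2}\ge\ell^{-1/2}L^{-50}.
\end{equation}
Let
\[
V_0=\{v\in\Z: k\le|S(v)|<k+j,\ \ 0.95H\le|S(v+1)|\le1.05H\}.
\]
Conditionally on $S(v)=S$, where $|S|<k+j$, the events $p\mid v+1$ for $p\in\cP\setminus S$ are independent. Their probabilities $1/(p-1)$ add up to $H+O(1)$. By Chebyshev's inequality and~\eqref{tail}, we get $d(V_0)\ge\Pi/2$. Note that for $v\in V_0$
\begin{equation}\label{few}
|S(v)\cup S(v+1)|\le3\ell,\qquad\text{so}\qquad\sum_{p\in S(v)\cup S(v+1)}\frac1p\le3.
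\end{equation}

\smallskip\noindent\emph{The sets $Q$ and the moduli.}
We say that $Q\subseteq\cP$ \emph{suits} $v\in V_0$ if
\begin{equation}\label{suit}
\Big|\sum_{p\in Q}\frac1p-\Delta\Big|\le1,\qquad Q\cap S(v)=\emptyset,\qquad |Q\cap S(v+1)|\ge0.9\Delta .
\end{equation}
Fix $v\in V_0$ and let $Q$ contain each $p\in\cP$ independently with probability $\xi$. The middle condition holds with probability at least $(1-\xi)^{k+j}$. Condition on it. By~\eqref{few}, the sum in the first condition has mean $\Delta+O(\xi)$, and its variance is at most $\xi$. Since $S(v)\cap S(v+1)=\emptyset$, the variable $|Q\cap S(v+1)|$ is binomial with mean at least $0.95\Delta$. By Chebyshev's inequality, $Q$ suits $v$ with probability at least $\frac12(1-\xi)^{k+j}$.

Take $\lceil2(1-\xi)^{-k-j}\rceil$ independent copies of $Q$. Each $v\in V_0$ is suited by one of them with probability at least $1-1/e>1/2$. Averaging over $v$ modulo $P$, we find a family $\sQ$ such that the set
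\[
V=\{v\in V_0:\text{some }Q\in\sQ\text{ suits }v\}
\]
has density at least $d(V_0)/2\ge\Pi/4$. By~\eqref{mass}, $d(V)\ge L^{-51}$. We delete from $\sQ$ all sets violating the first condition in~\eqref{suit}; this does not change $V$. Since $k+j\le(1+2\xi)H$ and $-\ln(1-\xi)\le\xi+\xi^2$, we have
\begin{equation}\label{size}
|\sQ|\le3e^{\Delta+4\xi^2H}\le3L^{400}e^{\Delta}.
\end{equation}
For each $v\in V$ fix $Q(v)\in\sQ$ that suits $v$, and define
\[
m(v)=\prod_{p\in S(v)}p\ \cdot\prod_{p\in Q(v)\cap S(v+1)}p .
\]
Then $m(v)\mid P$, and $m(v)\le z^{3\ell}\le N^{1/4}$ by~\eqref{few}.

\smallskip\noindent\emph{The set $W$ and the proof of~\eqref{i}.}
Let $W=W_0\cup\bigcup_{Q\in\sQ}W_Q$, where
\begin{align*}
W_0&=\{h\in\Z:|S(h)|\ge k+j\},\\
W_Q&=\{h\in\Z:|Q\cap S(h)|\le j,\ |Q\cap S(h+1)|>1.1\Delta\}.
\end{align*}
Both $V$ and $W$ are $2$-simple, with $\Omega_p=\{0,-1\}$. By~\eqref{tail}, $d(W_0)\le4e^{-4K}d(V)$.

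For $Q\in\sQ$, the mean value of the function $h\mapsto0.001^{|Q\cap S(h)|}\cdot1.1^{|Q\cap S(h+1)|}$ is
\[
\prod_{p\in Q}\Big(1-\frac{0.999}p+\frac{0.1}p\Big)\ll e^{-0.899\Delta}.
\]
On $W_Q$ this function is at least $1000^{-j}\cdot1.1^{1.1\Delta}$. As $1.1\ln1.1>0.104$ and $j=o(\Delta)$, we obtain $d(W_Q)\le e^{-1.002\Delta}$. By~\eqref{size},
\[
\sum_{Q\in\sQ}d(W_Q)\le e^{-0.001\Delta}\le e^{-4K}L^{-51}\le e^{-4K}d(V).
\]
This proves~\eqref{i}.

\smallskip\noindent\emph{Proof of~\eqref{ii}.}
We may assume that $m$ is a value of $m(\cdot)$. Fix $Q\in\sQ$ and consider the $v\in V$ with $m(v)=m$ and $Q(v)=Q$. For $p\mid m$, they satisfy $v\equiv-1\pmod p$ if $p\in Q$, and $v\equiv0\pmod p$ if $p\notin Q$. So they lie in a single class $v_0+m\Z$.

For $p\in\cP$ with $p\nmid m$, they avoid the residue $0$. If moreover $p\in Q$, they also avoid the residue $-1$. Writing $v=v_0+ms$, we see that $s$ lies in a $2$-simple set of density
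\[
\prod_{p\in\cP\setminus Q,\ p\nmid m}\Big(1-\frac1p\Big)\prod_{p\in Q,\ p\nmid m}\Big(1-\frac2p\Big)\ll e^{-H-\Delta},
\]
by~\eqref{few} and~\eqref{suit}. If $v\in I$, then $s$ lies in an interval of length $|I|/m\ge N^{1/2}$. By Lemma~\ref{brun}, there are $O(e^{-H-\Delta}|I|/m)$ such $v$. We sum over $Q\in\sQ$ and use~\eqref{size}; the factors $e^{\Delta}$ and $e^{-\Delta}$ cancel, and~\eqref{ii} follows.

\smallskip\noindent\emph{Proof of~\eqref{iii}.}
Write $m=m(v)$, $Q=Q(v)$ and $h=v+tmc$. For~\eqref{abs1}, take $t=1$ and let $c$ be uniform modulo $P$. For~\eqref{abs2}, let $c$ be uniform among the invertible residues modulo $P$. In both cases we have to show that $\Pr(h\notin W)\le\theta$.

The residues of $h$ modulo the primes of $\cP$ are independent. Let $\cG$ consist of the $p\in\cP$ that do not divide $tv(v+1)$. For $p\in\cG$, the residue $h\bmod p$ is uniform either on all residues or on those different from $v$. Hence each of the disjoint events $p\mid h$ and $p\mid h+1$ has probability at least $1/p$. Since $t$ has at most $5\ln N$ prime factors,~\eqref{few} gives
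\begin{equation}\label{exc}
\sum_{p\in\cP\setminus\cG}\frac1p\le3+5+\sum_{p\le\ln N}\frac1p\ll\ln\ell.
\end{equation}
Put $Z_1=|\cG\cap S(h)|$ and $Z_2=|\cG\cap Q\cap S(h+1)|$.

Suppose that $h\notin W$. As $h\equiv v\pmod m$, the set $S(h)$ contains $S(v)$, which has at least $k$ elements. Since $h\notin W_0$, we get $|S(h)\setminus S(v)|<j$. Both $\cG$ and $Q$ are disjoint from $S(v)$, so $Z_1\le j$ and $|Q\cap S(h)|\le j$. Now $h\notin W_Q$ gives $|Q\cap S(h+1)|\le1.1\Delta$. This set contains $Q\cap S(v+1)$, which has at least $0.9\Delta$ elements, none of them in $\cG$. Hence $Z_2\le\Delta/5$.

By Markov's inequality, independence and~\eqref{exc},
\begin{align*}
\Pr(h\notin W)&\le\ell^{\,j}\,2^{\Delta/5}\,\mathbb E\big(\ell^{-Z_1}2^{-Z_2}\big)\\
&\le e^{\Delta/10}\,2^{\Delta/5}\exp\Big(-\Big(1-\frac1\ell\Big)\sum_{p\in\cG}\frac1p-\frac12\sum_{p\in\cG\cap Q}\frac1p\Big)\\
&\le\exp\big(-H-\Delta/4+O(\ln\ell)\big).
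\end{align*}
This is at most $\theta$, by~\eqref{H} and because $\sqrt\ell=o(\Delta)$.
\end{proof}

\section{Sieving a single block}\label{block}
We now remove almost all of a prescribed subset of $(N,N^2]$, and little else. The parameter $f$ bounds the multiplicity, and $\rho$ is the size of the modulus relative to the first term. The construction only needs their product to be large.

\begin{proposition}\label{one}
Let $f\in\N$ and $\rho\ge1$ satisfy $L^{500}\le f\rho\le\ln N$, and let $E\subseteq\N\cap(N,N^2]$. There exist $E'\subseteq E$ and a map $b\colon E'\to\N\cap(\rho N/\sqrt2,\rho N^2/\sqrt2\,]$ such that:
\begin{enumerate}[(a)]
\item\label{a} $b(x)/\rho<x<2b(x)/\rho$ for all $x\in E'$;
\item\label{b} $b$ takes each value at most $f$ times;
\item\label{c} $|(E\setminus E')\cap[1,Y]|\ll e^{-K}Y$ for all $Y\ge1$;
\item\label{d} the set $T=\{x+t\,b(x):x\in E',\ t\in\N\}$ satisfies $|T\cap[1,Y]|\ll e^{-K}Y$ for all $Y\ge1$.
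\end{enumerate}
\end{proposition}

We will use the Efron--Stein inequality in the following form~\cite{Ste}. If $Z$ is a function of $n$ independent variables, and changing one of them changes $Z$ by at most $\lambda$, then $\operatorname{Var}Z\le n\lambda^2$.

\begin{proof}
The sets in~\eqref{c} and~\eqref{d} are empty for $Y\le N$, so we only consider $Y\ge N$.

\smallskip\noindent\emph{Translates of $V$.}
Let $V$, $W$ and $m(\cdot)$ be given by Proposition~\ref{core}, and let $J=\lceil K/d(V)\rceil\le L^{52}$. For $J$ independent uniform translates of $V$, the expected density of the uncovered set is $(1-d(V))^J\le e^{-K}$. Hence there are $u_1,\dots,u_J\in\Z$ such that the sets
\[
\widetilde V=\bigcup_{i\le J}(V-u_i),\qquad\widetilde W=\bigcup_{i\le J}(W-u_i)
\]
satisfy $d(\Z\setminus\widetilde V)\le e^{-K}$ and $d(\widetilde W)\le Jd(W)\le10Ke^{-4K}$. Both sets are $2J$-simple. By Lemma~\ref{brun},
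\begin{equation}\label{VW}
|(\Z\setminus\widetilde V)\cap[1,Y]|+|\widetilde W\cap[1,Y]|\ll e^{-K}Y\qquad(Y\ge N).
\end{equation}
Put $E_0=E\cap\widetilde V$. For $x\in E_0$, fix $i$ such that $v_x:=x+u_i\in V$, and let $m_x=m(v_x)$.

\smallskip\noindent\emph{Random moduli.}
Split $(N,N^2]$ into the intervals $I_X=(X,\sqrt2X]$, where $X=N,\sqrt2N,2N,\dots,N^2/\sqrt2$. For $x\in E_0\cap I_X$, choose $c_x$ uniformly among the integers coprime to $P$ in
\[
\Big(\frac{\rho X}{\sqrt2\,m_x},\frac{\rho X}{m_x}\Big],
\]
independently for different $x$. This interval has length at least $N^{1/2}$. By Lemma~\ref{brun}, the number of choices is $\asymp e^{-H}\rho X/m_x$. Put $b(x)=m_xc_x$. Then $b(x)\in(\rho X/\sqrt2,\rho X]$, which gives the stated range of $b$ and~\eqref{a}. Moreover, $b(x)$ determines both $X$ and $m_x=\gcd(b(x),P)$.

\smallskip\noindent\emph{Multiplicities.}
Call $x\in E_0$ \emph{crowded} if $b(x')=b(x)$ for at least $f$ other elements $x'\in E_0$. Let $E'$ consist of the elements of $E_0$ that are not crowded. Then~\eqref{b} holds.

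By Proposition~\ref{core}\eqref{ii}, applied to the intervals $I_X+u_i$, the number of $x'\in E_0\cap I_X$ with $m_{x'}=m$ is $O(JL^{400}e^{-H}X/m)$. So for each $x$ the expected number of $x'\ne x$ with $b(x')=b(x)$ is $O(L^{452}/\rho)$. By Markov's inequality, $x$ is crowded with probability $O(L^{452}/(f\rho))=O(e^{-K})$.

Let $U_X$ be the number of crowded elements of $I_X$. It depends on at most $X$ of the variables $c_x$, and changing one of them changes $U_X$ by at most $f+1$. Thus $\mathbb EU_X\ll e^{-K}X$ and $\operatorname{Var}U_X\le(f+1)^2X$. By Chebyshev's inequality,
\begin{equation}\label{U}
\Pr\big(U_X>\mathbb EU_X+e^{-K}X\big)\le N^{-1/2}.
\end{equation}

\smallskip\noindent\emph{Later terms of the progressions.}
Call $(x,t)\in E_0\times\N$ \emph{stray} if $x+t\,b(x)\notin\widetilde W$. In that case $v_x+t\,m_xc_x\notin W$. Let
\[
Z(Y)=\sum_{x\in E_0}\big|\{t\le2Y/x:(x,t)\text{ is stray}\}\big|.
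\]
Since $b(x)>x/2$, we have $|(T\setminus\widetilde W)\cap[1,Y]|\le Z(Y)$. Note also that
\begin{equation}\label{sum}
\theta\sum_{x\in E_0}\frac1x\le\theta\ln N=e^{-\sqrt\ell}\le e^{-K}.
\end{equation}

Suppose first that $Y\ge N^3$, so that $2Y/x\ge N$. For every value of $c_x$, the set $\{t\in\Z:v_x+t\,m_xc_x\notin W\}$ is $2$-simple. Its density is at most $\theta$ by~\eqref{abs1}, because $c_x$ is invertible modulo $P$. Lemma~\ref{brun} and~\eqref{sum} give $Z(Y)\ll e^{-K}Y$, whatever the choice of the $c_x$.

Now let $N\le Y\le N^3$. Only $t\le N^3$ occur in $Z(Y)$. The set in~\eqref{abs2} is $3$-simple, so by Lemma~\ref{brun} each of the relevant pairs $(x,t)$ is stray with probability $O(\theta)$. By~\eqref{sum}, $\mathbb EZ(Y)\ll e^{-K}Y$. The summands of $Z(Y)$ are independent and lie in $[0,2Y/N]$. Hence $\operatorname{Var}Z(Y)\le(2Y/N)\,\mathbb EZ(Y)\ll Y^2/N$, and
\begin{equation}\label{ZY}
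\Pr\big(Z(Y)>\mathbb EZ(Y)+e^{-K}Y\big)\le N^{-1/2}.
\end{equation}

\smallskip\noindent\emph{Conclusion.}
There are $O(\ln N)$ values of $X$, and $O(\ln N)$ powers of two $Y\in[N,N^3]$. So we can fix the $c_x$ in such a way that none of the corresponding events in~\eqref{U} and~\eqref{ZY} occurs. Then the number of crowded $x\le Y$ is at most $\sum_{X<Y}U_X\ll e^{-K}Y$. Since $Z$ is nondecreasing, $Z(Y)\ll e^{-K}Y$ for all $Y\ge N$. Together with~\eqref{VW}, these two bounds give~\eqref{c} and~\eqref{d}.
\end{proof}

\section{Sieves with prescribed behavior}\label{main}
\subsection{Combining the blocks}
Put $N_r=2^{2^r}$ and $\ell_r=\ln\ln N_r=r\ln2+O(1)$.

\begin{lemma}\label{glue}
There are absolute constants $C$ and $r_0$ with the following property. Let $\mathcal I\subseteq\N\cap[r_0,\infty)$ and let $(K_r)_{r\in\mathcal I}$ be nondecreasing. Assume that for every $r\in\mathcal I$
\begin{equation}\label{Kr}
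1\le K_r\le2\ln\ell_r\qquad\text{and}\qquad\psi(b)\ge600K_r\ \text{ for all }b>N_r/2.
\end{equation}
Let $E_r\subseteq\N\cap(N_r,N_{r+1}]$ for $r\in\mathcal I$. Then there exists a sieve $\sR$ of type $\mathrm I(\psi)$ whose progressions have the set of first terms $\bigcup_{r\in\mathcal I}E_r'$ and the set of later terms $\bigcup_{r\in\mathcal I}T_r$, where $E_r'\subseteq E_r$ and
\begin{equation}\label{err}
|(E_r\setminus E_r')\cap[1,Y]|+|T_r\cap[1,Y]|\le Ce^{-K_r}Y\qquad(r\in\mathcal I,\ Y\ge1).
\end{equation}
The same holds for type $\mathrm{II}(\psi)$.
\end{lemma}
\begin{proof}
Let $g_r=\lceil\ell_r^{500K_r}\rceil$. For large $r$ we have $2\le g_r\le\ln N_r$. Apply Proposition~\ref{one} to $N_r$, $K_r$ and $E_r$, with $(f,\rho)=(g_r,1)$ for type $\mathrm I$ and $(f,\rho)=(1,g_r)$ for type $\mathrm{II}$. Let $\sR$ consist of all the resulting pairs $(x,b(x))$. Then~\eqref{err} follows from~\eqref{c} and~\eqref{d}.

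Since $\rho$ does not decrease with $r$, different blocks use disjoint ranges of moduli. A modulus $b$ from block $r$ exceeds $N_r/2$. Hence $\ln\ln b\ge\ell_r^{0.9}$ and $(\ln\ln b)^{\psi(b)}\ge\ell_r^{540K_r}\ge g_r$. By~\eqref{a} and~\eqref{b}, the sieve has the required type.
\end{proof}

\subsection{Sieves without logarithmic density}
\begin{proof}[Proof of Theorems~\ref{A} and~\ref{B}]
Choose $\kappa\ge0$ with $C\sum_{n\ge1}ne^{-n-\kappa}\le\vep$. Let $\mathcal I$ be the union of the runs $\{r_n,\dots,r_n+n-1\}$, $n\ge1$, and put $K_r=n+\kappa$ on the $n$-th run. Since $\psi(b)\to\infty$, we can take the $r_n\ge r_0$ so large that~\eqref{Kr} holds and $r_{n+1}\ge r_n+2n$. Apply Lemma~\ref{glue} with $E_r=\N\cap(N_r,N_{r+1}]$.

Let $Y=N_{r_n+n}$. An element of $\cF_\sR\cap[1,Y]$ either is at most $N_{r_n}=Y^{2^{-n}}$, or lies in $E_r\setminus E_r'$ for some $r$ in the $n$-th run. By~\eqref{err} and~\eqref{partial},
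\[
\sum_{x\in\cF_\sR,\ x\le Y}\frac1x\le1+2^{-n}\ln Y+Cne^{-n}(1+\ln Y).
\]
So $\cF_\sR$ has lower logarithmic density $0$.

Now let $Y=N_{r_{n+1}}$. All first terms in $[1,Y]$ are at most $N_{r_n+n}\le Y^{2^{-n}}$. By~\eqref{err} and the choice of $\kappa$, there are at most $\vep y$ later terms in $[1,y]$, for every $y$. Therefore
\[
\sum_{x\in\cM_\sR,\ x\le Y}\frac1x\le1+2^{-n}\ln Y+\vep(1+\ln Y).
\]
So $\cF_\sR$ has upper logarithmic density at least $1-\vep$.
\end{proof}

\subsection{Approximation of arbitrary sets}
\begin{proof}[Proof of Theorem~\ref{C}]
Let $K_r=2\ln\ell_r$. For large $r$ and $b>N_r/2$ we have $\psi(b)\ge1260\ln\ell_r$, so~\eqref{Kr} holds. Also $e^{-K_r}\ll r^{-2}$. Take $\mathcal I=\N\cap[s_0,\infty)$, with $s_0$ so large that Lemma~\ref{glue} applies and $C\sum_{r\ge s_0}e^{-K_r}\le\vep$. Apply the lemma with $E_r=(\N\setminus A)\cap(N_r,N_{r+1}]$.

For every $s\ge s_0$, the set $\cF_\sR\setminus A$ is contained in $[1,N_s]\cup\bigcup_{r\ge s}(E_r\setminus E_r')$. By~\eqref{err}, its upper density is at most $C\sum_{r\ge s}e^{-K_r}$. Letting $s\to\infty$, we get $d(\cF_\sR\setminus A)=0$.

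The set $T=\bigcup_rT_r$ has upper density at most $\vep$. No first term lies in $A$, so $A\setminus\cF_\sR\subseteq T$. Finally, if $\sR_0\subseteq\sR$ is finite, then $\cM_{\sR_0}\setminus T$ is finite, and hence $d(\cF_{\sR_0})\ge1-\vep$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
Choose $0<\vep_1<1/2$ with $-\vep_1\ln\vep_1-(1-\vep_1)\ln(1-\vep_1)\le\vep$. Let $\mathbf 1_A$ be generic for the symmetric Bernoulli measure, and apply Theorem~\ref{C} to $A$ and $\vep_1$. Put $\eta=\mathbf 1_{\cF_\sR}$ and $\zeta=\mathbf 1_{A\triangle\cF_\sR}$.

Suppose that $\eta$ is quasi-generic for $\nu$. Along a further subsequence, $(\eta,\zeta)$ is quasi-generic for a joining of $\nu$ with some measure $\nu'$. The symbol $1$ has $\nu'$-probability at most $\vep_1$, so $h(\nu')\le\vep$. Since $\mathbf 1_A=\eta+\zeta\bmod2$, the Bernoulli measure is a factor of this joining. Hence $\ln2\le h(\nu)+h(\nu')\le h(\nu)+\vep$.
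\end{proof}

\section{The case of one delayed class}\label{rest}
Delayed sieves of multiplicity one correspond to $f=\rho=1$ in Proposition~\ref{one}. A better choice of constants cannot reach this case.

\begin{remark}
By a theorem of Rogers (see~\cite[Chapter~V]{HR}), for fixed moduli $b_1,\dots,b_n$ the density of $\bigcup_i(a_i+b_i\Z)$ is smallest when all $a_i$ are zero. Suppose that the conclusions of Proposition~\ref{one} hold for $E=\N\cap(N,N^2]$, for some $f$ and $1\le\rho\le\ln N$, and with $K$ larger than a suitable absolute constant. The set $\sB$ of moduli then satisfies $\sum_{b\in\sB}1/b\gg\ln N/(f\rho)$. Classifying integers by their largest divisor composed of primes up to $N^3$, we get
\[
d\Big(\bigcup_{b\in\sB}b\Z\Big)\ge\sum_{b\in\sB}\frac1b\prod_{p\le N^3}\Big(1-\frac1p\Big)\gg\frac1{f\rho}.
\]
By Rogers' theorem and~\eqref{d}, this forces $f\rho\gg e^K$.
\end{remark}

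We do not know whether the condition $\psi(b)\to\infty$ in Theorem~\ref{A} is necessary. A positive answer to the following question would show that it is, and would include the remaining case of Erd\H{o}s' problem.

\begin{question}
Does $\delta(\cF_\sR)$ exist for every delayed sieve with multiplicities at most $(\ln\ln b)^{O(1)}$?
\end{question}

\end{document}
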